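# Which continuous dictionaries allow OMP to recover without separation?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when Orthogonal Matching Pursuit (OMP) identifies every signed combination of $k$ atoms of a continuous dictionary in exactly $k$ steps, however close the atoms are. Elvira, Gribonval, Soussen and Herzet proved this for all $k$ when the parameter is one-dimensional and the kernel is built from a completely monotone function.

On the real line, we replace their sufficient condition by a necessary and sufficient one. A continuous translation-invariant kernel vanishing at infinity allows recovery of all finite supports if and only if it has a spectral density whose reciprocal admits a signed Lévy–Khintchine representation. Such kernels may change sign.

In dimension $D\ge2$, we prove that no continuous dictionary, translation-invariant or not, allows recovery of all finite supports. For a prescribed $k$, however, separation-free $k$-step recovery is possible in every dimension. It holds for the kernels $\varphi(\|\theta-\theta'\|_2^p)$ with $\varphi$ completely monotone and $p\le 1/(2k)$, and the order $1/k$ is optimal when $D\ge3$. We also disprove the conjecture that axis admissibility can be dropped from the earlier multidimensional guarantee.

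## 1. Introduction

Let $\mathcal H$ be a real Hilbert space and let $\mathcal A=\{\boldsymbol a(\theta):\theta\in\Theta\}$ be a family of unit vectors, called a *dictionary* of *atoms*. We observe

$$\boldsymbol y=\sum_{x\in\mathcal S}c_x\,\boldsymbol a(x),\qquad c_x\neq0,\tag{1.1}$$

and wish to identify the finite *support* $\mathcal S\subset\Theta$. Orthogonal Matching Pursuit [15] does so one parameter at a time.

> **Algorithm 1 (OMP).** Start from $\boldsymbol r=\boldsymbol y$ and $\widehat{\mathcal S}=\emptyset$. While $\boldsymbol r\ne0$:
> 1. add to $\widehat{\mathcal S}$ a maximizer of $\theta\mapsto|\langle\boldsymbol a(\theta),\boldsymbol r\rangle|$ over $\Theta$;
> 2. replace $\boldsymbol r$ by $\boldsymbol y$ minus its orthogonal projection onto $\operatorname{span}\{\boldsymbol a(x):x\in\widehat{\mathcal S}\}$.

On inputs (1.1), the algorithm depends only on the *kernel* $\kappa(\theta,\theta')=\langle\boldsymbol a(\theta),\boldsymbol a(\theta')\rangle$. We call a dictionary *$k$-exact* if OMP recovers every support of at most $k$ points without ever selecting a wrong atom. We call it *universal* if it is $k$-exact for all $k$.

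When $\boldsymbol a$ is continuous on $\mathbb R^D$, distinct atoms can be arbitrarily correlated, so it is not obvious that such dictionaries exist. The central result of Elvira, Gribonval, Soussen and Herzet [7, Th. 3] is that the kernels

$$\kappa(\theta,\theta')=\varphi(\|\theta-\theta'\|_q^q),\qquad 0<q\le1,\tag{1.2}$$

are universal when $D=1$. Here $\varphi$ is a completely monotone function (CMF) with $\varphi(0)=1$ and $\varphi(\infty)=0$. Their analysis requires a nonnegative kernel, and the next example shows that it captures only part of the phenomenon.

**Example 1 (A kernel with a negative echo).** For $\tau>0$, let $\kappa(\theta,\theta')=\rho(\theta-\theta')$ on $\mathbb R$, where

$$\rho(x)=C\int_{\mathbb R}\frac{\cos(\xi x)}{\xi^2+2+\cos(\tau\xi)}\,d\xi$$

and $C$ is chosen so that $\rho(0)=1$. If $\tau$ is large, then $\rho(\tau)<0$. Nevertheless, the dictionary is universal for every $\tau$ (Appendix D).

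We prove three main results.

- **Dimension one.** Theorem 1 determines all universal kernels on $\mathbb R$ that are continuous, translation-invariant and vanish at infinity. They are exactly those whose spectral density is the reciprocal of
$$b\xi^2+\int(1-\cos\xi h)\,\nu_+(dh)+\int(1+\cos\xi h)\,\nu_-(dh),$$
with $b\ge0$ and nonnegative measures $\nu_\pm$. This contains both [7, Th. 3] and Example 1.
- **Higher dimension, unbounded sparsity.** Theorem 2 shows that no continuous dictionary on $\mathbb R^D$, $D\geq2$, is universal.
- **Higher dimension, prescribed sparsity.** Theorem 3 gives a condition for $k$-exactness on any metric space. It applies in every dimension to kernels of the form (1.2), for instance $\exp(-\lambda\|\theta-\theta'\|_1^{1/(2k)})$. For $D>1$, the guarantees of [7] need either up to $k^D$ iterations or a condition on the support. Ours need neither.

Section 2 reviews earlier work, Section 3 states the results, and Section 4 discusses what remains open. Appendices A, B and C prove the three theorems, and Appendix D contains the computations for the examples.

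## Notations

Supports are finite subsets of $\Theta$. For a support $\mathcal S$, we write $\mathbf G=(\kappa(x,y))_{x,y\in\mathcal S}$ and $\mathbf g_\theta=(\kappa(\theta,x))_{x\in\mathcal S}$. When $\mathbf G$ is invertible,

$$\alpha_{\mathcal S}(\theta)=\mathbf G^{-1}\mathbf g_\theta$$

is the coefficient vector of the projection of $\boldsymbol a(\theta)$ onto the span of the atoms of $\mathcal S$. The Dirac mass at $h$ is $\delta_h$. Throughout, a CMF is normalized as in (1.2). By Bernstein's theorem, this means that $\varphi(t)=\int e^{-ut}\nu(du)$ for a probability measure $\nu$ on $(0,\infty)$.

## 2. Related works and state of the art

### 2.1. Discrete setting

Tropp [19] showed that the success of OMP on a support is governed by the *Exact Recovery Condition* (ERC): $\|\alpha_{\mathcal S}(\theta)\|_1<1$ for all $\theta\notin\mathcal S$. Imposing it on every support amounts to asking that every inverse Gram matrix be strictly diagonally dominant.

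Matrices with such inverses arise in the potential theory of Markov chains [5]. In particular, Martínez, Michon and San Martín [14] proved that strictly ultrametric matrices have this property. A small power of a metric is close to an ultrametric, which is the intuition behind Theorem 3. Deza and Maehara [6] used powers of order $1/n$ to embed $n$-point metric spaces in Euclidean space. That conclusion does not give the ERC.

### 2.2. Continuous setting

**Convex relaxation.** The standard guarantees for total variation minimization assume separated spikes [3] or positive coefficients [4].

**OMP.** The closest work is [7], announced in [8]. We know of no later improvement of its separation-free guarantees. Besides the one-dimensional theorem, it contains the following results on the kernels (1.2). Let $\operatorname{Grid}(\mathcal S)$ be the smallest Cartesian grid containing $\mathcal S$.

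- Under a hypothesis called *axis admissibility*, OMP selects only points of $\operatorname{Grid}(\mathcal S)$, and so stops within $k^D$ steps [7, Th. 4]. The hypothesis holds for exponential $\varphi$ and is conjectured there to be unnecessary.
- Recovery in $k$ steps follows if the ERC also holds on the grid. For exponential $\varphi$, this is ensured by a separation condition [7, Th. 5].
- If $D\ge3$ and $\varphi$ has a finite derivative at $0$, recovery can fail with three atoms [7, Ex. 4].

**Lebesgue constants.** The non-strict ERC, imposed on all supports, is condition (A4) of Song, Zhang and Hickernell [18]. It characterizes the representer theorem in their $\ell^1$ kernel spaces, and they verify it for the exponential and Brownian bridge kernels; see also [13]. Theorems 1 and 2 cover this condition as well.

**Potential theory.** The link between maximum principles, contractions of an energy and Lévy–Khintchine formulas is classical [1, 2]. Faraut [9] developed a counterpart for semigroups of complex measures, based on a maximum modulus principle. We borrow this point of view. What has to be established here is the exact connection with interpolation on finite sets, including the strict inequality that OMP requires.

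Theorem 2 ultimately rests on the classical fact that points of the plane have zero capacity. Related links between continuity of finite-energy functions and conformal dimension appear in analysis on fractals, under geometric assumptions that we do not make [12, 17].

## 3. Main results

### 3.1. Main ingredients

**Definition 1.** OMP *recovers* $\mathcal S$ if, for every input (1.1) and every way of breaking ties, a maximizer exists at each iteration and Algorithm 1 stops after $\operatorname{card}(\mathcal S)$ iterations with $\widehat{\mathcal S}=\mathcal S$. A dictionary, or its kernel, is *$k$-exact* if OMP recovers every support of cardinality at most $k$. It is *universal* if it is $k$-exact for every $k$.

We use Tropp's criterion [19] in the following form.

**Lemma 1.** *The following are equivalent.*

*(a) The dictionary is $k$-exact.*

*(b) For every support $\mathcal S$ with at most $k$ points, the atoms of $\mathcal S$ are linearly independent, and every nonzero $\boldsymbol r$ in their span satisfies*

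$$|\langle\boldsymbol a(\theta),\boldsymbol r\rangle|<\max_{x\in\mathcal S}|\langle\boldsymbol a(x),\boldsymbol r\rangle|\qquad\forall\theta\notin\mathcal S.$$

*(c) For every support $\mathcal S$ with at most $k$ points, the atoms of $\mathcal S$ are linearly independent and $\|\alpha_{\mathcal S}(\theta)\|_1<1$ for all $\theta\notin\mathcal S$.*

*Proof.* For $\boldsymbol r$ in the span, $\langle\boldsymbol a(\theta),\boldsymbol r\rangle=\sum_x\alpha_{\mathcal S}(\theta)[x]\,\langle\boldsymbol a(x),\boldsymbol r\rangle$. The numbers $\langle\boldsymbol a(x),\boldsymbol r\rangle$ can be prescribed freely, so (b) and (c) are equivalent.

Under (b), the residual stays in the span, and each iteration selects a point of $\mathcal S$. This point is new, because the residual is orthogonal to the atoms already selected. By independence, the residual vanishes exactly when all of $\mathcal S$ has been selected. This gives (a).

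Under (a), no nontrivial combination of at most $k$ atoms vanishes, since OMP would return $\emptyset$ on it. The first iteration on input $\boldsymbol r$ then gives the inequality in (b). ∎

### 3.2. Universal recovery in dimension one: a characterization

**Definition 2.** A *signed Lévy symbol* is a function

$$\Psi(\xi)=b\xi^2+\int_{(0,\infty)}(1-\cos\xi h)\,\nu_+(dh)+\int_{[0,\infty)}(1+\cos\xi h)\,\nu_-(dh),\tag{3.1}$$

where $b\ge0$, the measures $\nu_\pm$ are nonnegative, $\int\min(1,h^2)\,\nu_+(dh)<\infty$, and $\nu_-$ is finite.

An atom of $\nu_-$ at $0$ contributes a constant. If $\nu_-$ has no other mass, (3.1) is the usual exponent of a symmetric Lévy process, possibly killed. Mass of $\nu_-$ elsewhere can be read as jumps that flip a sign.

**Theorem 1.** *Let $\mathcal A$ be a dictionary on $\mathbb R$ with kernel $\rho(\theta-\theta')$, where $\rho$ is continuous and tends to $0$ at infinity. The following are equivalent.*

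*(i) $\mathcal A$ is universal.*

*(ii) For every support $\mathcal S$, the atoms are linearly independent and $\|\alpha_{\mathcal S}(\theta)\|_1\le1$ for all $\theta\notin\mathcal S$.*

*(iii) There is a signed Lévy symbol $\Psi$ such that $1/\Psi\in L^1(\mathbb R)$ and*

$$\rho(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{i\xi x}}{\Psi(\xi)}\,d\xi.\tag{3.2}$$

The proof is in Appendix A. Every symbol with integrable reciprocal can be scaled so that $\rho(0)=1$. Formula (3.2) is then positive definite, so it is the kernel of a dictionary. The theorem therefore parametrizes the whole class. Appendix D shows how the kernels (1.2) fit into it.

It is observed in [7] that the kernels (1.2) are not differentiable on the diagonal. Theorem 1 shows that this cannot be avoided: up to a constant, the Laplace kernel has the mildest possible singularity.

**Corollary 1.** *If the kernel in Theorem 1 is universal, there is $c>0$ such that $1-\rho(x)\ge c\,(1-e^{-|x|})$ for all $x$.*

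*Proof.* By (3.1), $\Psi(\xi)\le C(1+\xi^2)$ for some $C$. Hence

$$1-\rho(x)\ge\frac1{2\pi C}\int\frac{1-\cos\xi x}{1+\xi^2}\,d\xi=\frac{1-e^{-|x|}}{2C}.\qquad∎$$

### 3.3. Obstructions in higher dimension

The failure found in [7, Ex. 4] concerns particular kernels. The next theorem shows that no other choice of dictionary restores universality, already for $D=2$.

**Theorem 2.** *Let $D\ge2$, let $\Theta\subseteq\mathbb R^D$ have nonempty interior, and let $\boldsymbol a:\Theta\to\mathcal H$ be continuous with unit norm. Then $\mathcal A$ is not universal. More precisely, if the atoms of every support are linearly independent, there are $\mathcal S$ and $\theta\notin\mathcal S$ with $\|\alpha_{\mathcal S}(\theta)\|_1>1$.*

The proof, in Appendix B, uses no invariance, positivity or decay of the kernel.

The weaker guarantee conjectured in [7], that OMP stays in $\operatorname{Grid}(\mathcal S)$ for every kernel (1.2), also fails.

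**Example 2 (OMP can leave the grid).** On $\mathbb R^2$, take $\kappa(\theta,\theta')=\varphi(\|\theta-\theta'\|_1)$ with the CMF

$$\varphi(t)=\tfrac1{26}\left(25\cdot2^{-t}+2^{-100t}\right),$$

and let

$$\boldsymbol y=-\boldsymbol a(0,0)+10\,\boldsymbol a(1,0)+10\,\boldsymbol a(0,1)-14\,\boldsymbol a(1,1).$$

The support $\mathcal S=\{0,1\}^2$ equals its own grid, so the ERC restricted to the grid holds trivially. Yet the first parameter selected by OMP lies outside $\mathcal S$ (Appendix D). Both recovery statements of [7, Th. 4] are therefore false without axis admissibility.

### 3.4. Separation-free $k$-step recovery in every dimension

Theorem 2 leaves open the possibility of a dictionary that works up to a prescribed sparsity. Such dictionaries exist, and the condition below does not involve the dimension.

**Theorem 3.** *Let $(\Theta,d)$ be a metric space, let $k\ge1$, and let $0<p\le\frac1{2k}$. Let $\gamma:[0,\infty)\to[0,\infty)$ be nondecreasing, vanish exactly at $0$, and satisfy*

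$$\gamma(sr)\le s^p\,\gamma(r)\qquad\forall s\ge1,\ r>0.\tag{3.3}$$

*Then every dictionary with kernel $\kappa(\theta,\theta')=e^{-\gamma(d(\theta,\theta'))}$ is $k$-exact.*

**Corollary 2.** *Let $D,k\ge1$, let $\varphi$ be a CMF, let $0<q\le2$, and let $0<p\le\min(1,q)/(2k)$. Then $\varphi(\|\theta-\theta'\|_q^p)$ is the kernel of a continuous $k$-exact dictionary on $\mathbb R^D$.*

For $q\le1$, these kernels have the form (1.2) with the CMF $t\mapsto\varphi(t^{p/q})$. This function has infinite slope at $0$, so there is no conflict with [7, Ex. 4].

The dependence on $k$ is optimal up to a constant.

**Proposition 1.** *Let $D\ge3$, $\lambda>0$ and $0<p\le2$. If $p(k-1)\ge6$, the kernel $\exp(-\lambda\|\theta-\theta'\|_2^p)$ on $\mathbb R^D$ is not $k$-exact.*

For this kernel and every $D\ge3$, the largest $k$ for which the dictionary is $k$-exact thus satisfies

$$\Big\lfloor\frac1{2p}\Big\rfloor\le k_{\max}<1+\frac6p.\tag{3.4}$$

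These three statements are proved in Appendix C.

## 4. Conclusion – discussion

For continuous translation-invariant kernels on $\mathbb R^D$ that vanish at infinity, universality is now completely described: it holds exactly when $D=1$ and the kernel has the form (3.2). With a bound on the sparsity, the dimension is no longer an obstacle, provided the kernel is sufficiently peaked. We close with three remarks.

**Total variation minimization.** The usual certificate argument [10, 4] transfers our guarantees to convex relaxation, as hoped for in [7]. Consider a continuous $k$-exact dictionary on $\mathbb R^D$ and an input (1.1) with at most $k$ atoms. Choose $\boldsymbol r$ in their span so that $\eta=\langle\boldsymbol a(\cdot),\boldsymbol r\rangle$ equals $\operatorname{sign}(c_x)$ on $\mathcal S$. By Lemma 1, $|\eta|<1$ off $\mathcal S$.

Any finite signed measure $\mu$ with $\int\boldsymbol a\,d\mu=\boldsymbol y$ then satisfies $\sum|c_x|=\int\eta\,d\mu\le\|\mu\|_{\mathrm{TV}}$. Equality forces $\mu$ to be carried by $\mathcal S$, so $\sum c_x\delta_x$ is the unique minimizer.

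**Open questions.** We have not determined the best constant in (3.4), nor the optimal order of $p$ when $D=2$. Theorem 1 does not describe kernels that lack translation invariance or decay.

**Inexact selection.** As in [7], we assume noiseless data and exact global maximization. The kernels of Corollary 2 are sharply peaked when $k$ is large, and we make no claim about the cost of that maximization.

## Appendix A. Proof of Theorem 1

Lemma 1 gives (i) ⇒ (ii).

### A.1. Proof that (ii) implies (iii)

By Bochner's theorem, $\rho(x)=\int e^{i\xi x}\sigma(d\xi)$ for a symmetric probability measure $\sigma$. This measure has no atoms, since

$$\sigma(\{\xi\})=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\rho(x)e^{-i\xi x}dx=0.$$

Linear independence gives $|\rho(x)|<1$ for $x\ne0$.

**Step 1: interpolation from a lattice.** Fix $\tau>0$. Apply (ii) with $\theta=0$ and $\mathcal S=\{j\tau:1\le|j|\le N\}$, and extend the coefficient vectors by zero to $\mathbb Z$. They are even by symmetry and lie in the unit ball of $\ell^1(\mathbb Z)$.

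Let $\alpha$ be a weak-\* subsequential limit as $N\to\infty$. It is even, $\alpha_0=0$ and $\|\alpha\|_1\le1$. Since $\rho$ vanishes at infinity, the normal equations pass to the limit:

$$\rho(n\tau)=\sum_j\alpha_j\,\rho((n-j)\tau)\qquad\forall n\in\mathbb Z\setminus\{0\}.\tag{A.1}$$

Moreover $v=1-\sum_j\alpha_j\rho(j\tau)$ is positive, because $|\rho(j\tau)|<1$ for $j\neq0$. Define

$$\Psi_\tau(\xi)=\frac{1-\sum_j\alpha_je^{-ij\tau\xi}}{\tau v}=\frac{1-\|\alpha\|_1+2\sum_{j\ge1}|\alpha_j|\big(1-\operatorname{sign}(\alpha_j)\cos j\tau\xi\big)}{\tau v}.$$

This is a signed Lévy symbol with $b=0$ and finite measures $\nu_\pm^\tau$. It has period $2\pi/\tau$ and finitely many zeros in each period.

By (A.1), $\int e^{in\tau\xi}\Psi_\tau\,d\sigma$ equals $1/\tau$ for $n=0$ and vanishes for all other integers $n$. Let $\sigma_\tau$ be the image of $\sigma$ on the circle $\mathbb R/(2\pi/\tau)\mathbb Z$. Comparing Fourier coefficients gives $\Psi_\tau\sigma_\tau=d\xi/2\pi$. As $\sigma_\tau$ has no atoms, $\sigma_\tau=d\xi/(2\pi\Psi_\tau)$.

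It follows that $\sigma$ is absolutely continuous. Writing $\sigma=s(\xi)\,d\xi/2\pi$, we obtain

$$\frac1{\Psi_\tau(\xi)}=\sum_{m\in\mathbb Z}s(\xi+2\pi m/\tau)\quad\text{for a.e. }\xi.$$

From now on, $\tau=2^{-n}$ with $n\ge0$. For a.e. $\xi$, the series converges for $n=0$ and its sum decreases to $s(\xi)$ as $n\to\infty$. Hence $\Psi_\tau$ increases a.e. to $1/s\in(0,\infty]$.

**Step 2: local boundedness.** We have

$$2\Psi_\tau(\xi)=\int|1-e^{i\xi h}|^2\,\nu_+^\tau(dh)+\int|1+e^{i\xi h}|^2\,\nu_-^\tau(dh).$$

Complex numbers of modulus one satisfy $|1-z_1z_2z_3|\le\sum_j|1-z_j|$. Apply this to $z_j=e^{i\xi_jh}$ and to $z_j=-e^{i\xi_jh}$. Minkowski's inequality then gives

$$\sqrt{\Psi_\tau(\xi_1+\xi_2+\xi_3)}\le\sum_{j=1}^3\sqrt{\Psi_\tau(\xi_j)}.$$

Since $s$ is not a.e. zero, there are a constant $C$ and a set $E$ of positive measure on which $\Psi_\tau\le C$ for all $\tau$. As $\Psi_\tau$ is even,

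$$\sqrt{\Psi_\tau(\xi+\eta)}\le\sqrt{\Psi_\tau(\xi)}+2\sqrt C\qquad\forall\xi\in\mathbb R,\ \eta\in E-E.$$

By Steinhaus' theorem, $E-E$ contains a neighborhood of $0$. Iterating from a point of $E$ shows that the $\Psi_\tau$ are uniformly bounded on compact sets. Thus $s>0$ a.e., and $\Psi_\tau\to1/s$ in $L^1_{\mathrm{loc}}$.

**Step 3: identification of the limit.** The integrals

$$\int_0^1\Psi_\tau=\int\Big(1-\frac{\sin h}h\Big)\nu_+^\tau(dh)+\int\Big(1+\frac{\sin h}h\Big)\nu_-^\tau(dh)$$

are bounded. Hence so are the total masses of $\min(1,h^2)\nu_+^\tau$ and $\nu_-^\tau$. Along a subsequence, these measures converge weakly on the compact space $[0,\infty]$, to $m_+$ and $m_-$ respectively.

For $\chi\in C_c(\mathbb R)$, consider the functions

$$h\mapsto\frac{\int\chi(\xi)(1-\cos\xi h)\,d\xi}{\min(1,h^2)},\qquad h\mapsto\int\chi(\xi)(1+\cos\xi h)\,d\xi.$$

Both extend continuously to $[0,\infty]$. The first takes the value $\frac12\int\xi^2\chi$ at $0$, and both take the value $\int\chi$ at $\infty$ by the Riemann–Lebesgue lemma. Therefore $\int\chi\Psi_\tau\to\int\chi\Psi$, where $\Psi$ is the symbol (3.1) with

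$$b=\tfrac12m_+(\{0\}),\qquad\nu_+=\frac{m_+|_{(0,\infty)}}{\min(1,h^2)},\qquad\nu_-=m_-|_{[0,\infty)}+\tfrac12(m_++m_-)(\{\infty\})\,\delta_0.$$

Hence $1/s=\Psi$ a.e., which is (iii). ∎

### A.2. Proof that (iii) implies (i)

We check condition (b) of Lemma 1. The atoms of any support are independent, since for $c\ne0$

$$\Big\|\sum_xc_x\boldsymbol a(x)\Big\|^2=\frac1{2\pi}\int\Big|\sum_xc_xe^{i\xi x}\Big|^2\frac{d\xi}{\Psi(\xi)}>0.$$

Let $f=\sum_{x\in\mathcal S}c_x\rho(\cdot-x)$ with $c\ne0$. Set $M=\max|f|>0$ and $Z=\{|f|=M\}$. The set $Z$ is compact, and we must show that $Z\subseteq\mathcal S$.

**Step 1: an operator that inverts the kernel.** Write $A_hu(x)=\frac12(u(x+h)+u(x-h))$. For $u$ bounded with two bounded continuous derivatives, define

$$Lu=-bu''+Ju,\qquad Ju=\int(u-A_hu)\,\nu_+(dh)+\int(u+A_hu)\,\nu_-(dh).$$

Then $Lu$ is bounded, and $Le^{i\xi\cdot}=\Psi(\xi)e^{i\xi\cdot}$. By (3.2) and Fubini's theorem, $L(\rho*\chi)=\chi$ for $\chi\in C_c^\infty(\mathbb R)$. Fubini's theorem applies because the integrands in (3.1) are nonnegative and $\widehat\chi$ is integrable.

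Let $\chi_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and put $f_\varepsilon=f*\chi_\varepsilon$. Then $|f_\varepsilon|\le M$, $f_\varepsilon\to f$ uniformly, and

$$Lf_\varepsilon(x)=0\quad\text{whenever }\operatorname{dist}(x,\mathcal S)>\varepsilon.\tag{A.2}$$

**Step 2: maxima outside $\mathcal S$ propagate.** We claim that every $\theta\in Z\setminus\mathcal S$ satisfies

$$f(\theta\pm h)=f(\theta)\quad\forall h\in\operatorname{supp}\nu_+,\qquad f(\theta\pm h)=-f(\theta)\quad\forall h\in\operatorname{supp}\nu_-.\tag{A.3}$$

Here $\operatorname{supp}\nu_+$ is taken in $(0,\infty)$.

We may assume $f(\theta)=M$. Choose a nonnegative $\zeta\in C_c^\infty$ whose only maximizer is $\theta$. Then $f+\zeta/n$ vanishes at infinity and has $\theta$ as its only maximizer. We can therefore choose $\varepsilon_n\to0$ so that $u_n=f_{\varepsilon_n}+\zeta/n$ attains its maximum at points $x_n\to\theta$, with $u_n(x_n)\ge M$. By (A.2), $Lu_n(x_n)\to0$.

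Since $-M\le u_n\le u_n(x_n)$, both integrands in $Ju_n(x_n)$ are nonnegative, and so is $-bu_n''(x_n)$. Fatou's lemma gives

$$\int(M-A_hf(\theta))\,\nu_+(dh)+\int(M+A_hf(\theta))\,\nu_-(dh)\le0.$$

These integrands are continuous and nonnegative, so they vanish on the supports of the respective measures. As $|f|\le M$, this proves (A.3).

**Step 3: conclusion.** Suppose that $\theta\in Z\setminus\mathcal S$, with $f(\theta)=M$. Let $\Sigma=\operatorname{supp}\nu_+\cup\operatorname{supp}\nu_-$. This set is nonempty, since otherwise $\Psi=b\xi^2$ and $1/\Psi\notin L^1$. It does not contain $0$, by (A.3).

Fix $h\in\Sigma$. If some $z\in Z$ lay outside $\mathcal S+h\mathbb Z$, then (A.3) would give $z+nh\in Z$ for all $n\geq0$, contradicting compactness. So $Z$ is a bounded subset of $\mathcal S+h\mathbb Z$, and is finite.

Since $\theta+\Sigma\subseteq Z$, the set $\Sigma$ is finite too. Thus $\nu_++\nu_-$ has finite mass $m$, and the integrability of $1/\Psi$ forces $b>0$.

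The operator $J$ is now bounded for the uniform norm. Letting $\varepsilon\to0$ in (A.2) shows that $f$ is $C^2$ near $\theta$, with

$$bf''=Jf\ge m(f-M).$$

The function $w=M-f\ge0$ therefore satisfies $bw''\le mw$ near $\theta$, and $w(\theta)=w'(\theta)=0$. For small $r$, Taylor's formula gives

$$\max_{|x-\theta|\le r}w(x)\le\frac{mr^2}{2b}\max_{|x-\theta|\le r}w(x).$$

Hence $w$ vanishes near $\theta$, which contradicts the finiteness of $Z$. ∎

## Appendix B. Proof of Theorem 2

Suppose that the atoms of every support are independent and that $\|\alpha_{\mathcal S}(\theta)\|_1\le1$ for all $\mathcal S$ and $\theta\notin\mathcal S$. By Lemma 1, it suffices to derive a contradiction.

By continuity, $\Theta$ contains a closed two-dimensional disc $K$, with center $\theta_0$, on which $\kappa(\cdot,\theta_0)\ge\frac12$. We identify $K$ with the unit disc of $\mathbb R^2$ and write $|\cdot|$ for the Euclidean norm.

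**Step 1: an energy.** For a finite set $T\subset K$, let $Q$ be the inverse of its Gram matrix. Define

$$\mathcal E_T(f)=\sum_{x,y\in T}Q_{xy}f(x)f(y).$$

The vector $\sum_yQ_{xy}\boldsymbol a(y)$ is orthogonal to the atoms of $T\setminus\{x\}$. Hence $\alpha_{T\setminus\{x\}}(x)=(-Q_{xy}/Q_{xx})_{y\ne x}$, and our assumption reads

$$m_x:=Q_{xx}-\sum_{y\ne x}|Q_{xy}|\ge0.$$

Choose signs $s_{xy}=s_{yx}\in\{\pm1\}$ with $Q_{xy}=-s_{xy}|Q_{xy}|$. Summing over unordered pairs of distinct points, we have

$$\mathcal E_T(f)=\sum_{\{x,y\}}|Q_{xy}|\,\big(f(x)-s_{xy}f(y)\big)^2+\sum_xm_xf(x)^2.\tag{B.1}$$

We use three properties of this energy.

1. For $x\in T$, $f(x)^2\le\mathcal E_T(f)$. This follows from the Cauchy–Schwarz inequality and $\kappa(x,x)=1$.
2. If $f=\langle\boldsymbol a(\cdot),\boldsymbol r\rangle$, then $\mathcal E_T(f)\le\|\boldsymbol r\|^2$. Indeed, $\mathcal E_T(f)$ is the squared norm of the projection of $\boldsymbol r$ onto the span of the atoms of $T$.
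3. If $\Phi:\mathbb R^n\to\mathbb R$ is $\Lambda$-Lipschitz and $\Phi(-u)=-\Phi(u)$, then $\mathcal E_T(\Phi(f_1,\dots,f_n))\le\Lambda^2\sum_i\mathcal E_T(f_i)$. This holds term by term in (B.1).

**Step 2: a map of finite energy whose image contains a disc.** Let $\mathcal E(f)=\sup_T\mathcal E_T(f)$, and let $\mathcal F$ be the vector space of $f\in C(K)$ with $\mathcal E(f)<\infty$. By property 2, $\mathcal F$ contains the functions $\kappa(\cdot,x)$, which separate the points of $K$.

Let $\psi(t)=\max(-1,\min(1,t))$. By property 3, $\mathcal F$ contains the constant $1=\psi(2\kappa(\cdot,\theta_0))$. If $f,g\in\mathcal F$ are bounded by $1$, then $\mathcal F$ also contains $fg=\psi(f)\psi(g)\psi(1)$, because $u\mapsto\psi(u_1)\psi(u_2)\psi(u_3)$ is odd and Lipschitz. So $\mathcal F$ is a unital algebra that separates points.

By the Stone–Weierstrass theorem, there is $F=(F_1,F_2)\in\mathcal F^2$ with $|F(x)-x|\le\frac12$ on $K$. For $|z|\le\frac12$, the map $x\mapsto z+x-F(x)$ sends $K$ into itself, so it has a fixed point by Brouwer's theorem. Hence $F(K)$ contains the disc $\{|z|\le\frac12\}$.

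**Step 3: averaging over translates of a cutoff.** For $0<\eta<1$, define $\chi:\mathbb R^2\to[0,1]$ to be $1$ for $|u|\le\eta/4$, to be $0$ for $|u|\ge1/4$, and to be $\log(4|u|)/\log\eta$ in between. Then

$$\|\nabla\chi\|_{L^2}^2=\frac{2\pi}{\log(1/\eta)}.$$

For $z\in\mathbb R^2$, the function $\Phi_z(u)=\chi(u-z)-\chi(-u-z)$ is odd. The standard $L^2$ bound for translations gives

$$\int_{\mathbb R^2}|\Phi_z(u)-\Phi_z(v)|^2dz\le4\,|u-v|^2\,\|\nabla\chi\|_{L^2}^2.$$

Apply this in (B.1), with $(u,v)=(F(x),s_{xy}F(y))$ and with $(u,v)=(F(x),0)$. For every $T$, we obtain

$$\int_{\mathbb R^2}\mathcal E_T(\Phi_z\circ F)\,dz\le\frac{8\pi}{\log(1/\eta)}\big(\mathcal E(F_1)+\mathcal E(F_2)\big).\tag{B.2}$$

By Step 2, we can choose $T$ so that every $z$ with $\frac14\le|z|\le\frac12$ lies within $\eta/4$ of some $F(x)$ with $x\in T$. For this $x$ we have $|F(x)+z|\ge\frac14$, and so $\Phi_z(F(x))=1$. Property 1 then gives $\mathcal E_T(\Phi_z\circ F)\ge1$.

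The left side of (B.2) is thus at least the area $3\pi/16$ of the annulus. The right side tends to $0$ as $\eta\to0$, a contradiction. ∎

## Appendix C. Proofs related to $k$-step recovery

The proof of Theorem 3 follows the scheme of [7, Th. 2]: two principles for positive combinations imply the ERC by induction. The new ingredient is the four-point inequality of Lemma 2, which gives the second principle on any metric space.

### C.1. A four-point inequality

Write $\gamma_{xy}=\gamma(d(x,y))$. By (3.3), for $r>0$ and $m\ge0$,

$$\gamma(r+m)-\gamma(r)\le\gamma(r)\big((1+m/r)^p-1\big)\le p\,\frac mr\,\gamma(r).\tag{C.1}$$

Fix two distinct points $\theta,z$ and let $\beta=(1-p)/2$. For $x,y\notin\{\theta,z\}$, define

$$\Delta(x,y)=\gamma_{xy}+\gamma_{\theta z}-\gamma_{\theta y}-\gamma_{xz},\qquad\Gamma(y)=-\Delta(y,y),\qquad w(x)=\Big(\frac{d(\theta,x)}{d(z,x)}\Big)^{\beta}.$$

Let $r\le r'$ be the distances from $y$ to $\theta$ and $z$, in increasing order. Since $d(\theta,z)\le r+r'$, (C.1) and (3.3) give $\gamma_{\theta z}-\gamma(r')\le p(r/r')\gamma(r')\le p\gamma(r)$. Therefore

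$$\Gamma(y)\ge(1-p)\,\gamma\big(\min\{d(\theta,y),d(z,y)\}\big)>0.\tag{C.2}$$

**Lemma 2.** *If $p\le\frac16$, then for all $x,y\notin\{\theta,z\}$,*

$$\Delta(x,y)\le\frac{2p}{1-4p}\,\Gamma(y)\,\frac{w(x)}{w(y)}.$$

*Proof.* We start with a scalar estimate. Let $u>0$ and $p\le q\le1$, and write $1+u=e^{2s}$. By convexity of $\sinh$ on $[0,\infty)$ and the bound $(1+u)^q-1\le u^q$,

$$(1+u)^p-1=2e^{ps}\sinh(ps)\le\frac pq\,2e^{ps}\sinh(qs)\le\frac pq\,u^q(1+u)^{(p-q)/2}.$$

If $u\le1$, take $q=1$. If $u\ge1$, take $q=1-2p$ and use $(1+1/u)^p\le2^p$. In both cases,

$$H(u):=\frac{(1+u)^p-1}{\min(1,u)^p}\le C_p\Big(\frac{u^2}{1+u}\Big)^{\beta},\qquad C_p=\frac{2^p\,p}{1-2p}.\tag{C.3}$$

Now consider the quadrilateral $\theta,x,z,y$. Let $m\le M$ be the lengths of the opposite sides $d(\theta,x)$ and $d(z,y)$. Let $W\le W'$ be the lengths of the other two sides, $d(\theta,y)$ and $d(z,x)$. Set

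$$u=\frac mW,\qquad t=\frac{mM}{WW'},\qquad\omega=\min(m,W),$$

so that $w(x)/w(y)=t^\beta$.

By the triangle inequality, one of the diagonals $d(x,y)$ and $d(\theta,z)$ is at most $W+m$, and the other is at most $\min(W'+m,\,W+M)$. Also $W'\le W+m+M$. Hence

$$\Delta(x,y)\le\big[\gamma(W+m)-\gamma(W)\big]+\big[\gamma(\min(W'+m,\,W+M))-\gamma(W')\big].\tag{C.4}$$

For $r\ge W$, we have $\gamma(r)\le(r/\omega)^p\gamma(\omega)$. Then (C.1) and the concavity of $r\mapsto r^p$ give

$$\gamma(r+m)-\gamma(r)\le\gamma(\omega)\frac{(r+m)^p-r^p}{\omega^p}\le\gamma(\omega)\frac{(W+m)^p-W^p}{\omega^p}=\gamma(\omega)H(u).$$

So each bracket in (C.4) is at most $\gamma(\omega)H(u)$. We distinguish two cases.

- If $W'\le W+M$, then $t\ge uM/(W+M)\ge u^2/(1+u)$.
- If $W'>W+M$, the second bracket in (C.4) is nonpositive. Moreover $W'\le2(W+M)$, so $2t\ge u^2/(1+u)$.

Since $2^\beta\le2$, (C.3) yields $\Delta(x,y)\le2C_p\,\gamma(\omega)\,t^\beta$ in both cases. By (C.2), $\gamma(\omega)\le\Gamma(y)/(1-p)$. Finally $2^p\le1/(1-p)$, so

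$$\frac{2C_p}{1-p}\le\frac{2p}{(1-2p)(1-p)^2}\le\frac{2p}{1-4p}.\qquad∎$$

### C.2. Two principles for positive combinations

**Lemma 3.** *Under the assumptions of Theorem 3, let $f=\sum_{y\in T}c_y\kappa(\cdot,y)$, where $T$ is a nonempty support and all $c_y>0$.*

*(a) If $\operatorname{card}(T)\le k$, then $f(\theta)<\max_Tf$ for all $\theta\notin T$.*

*(b) If $\operatorname{card}(T)\le k-1$, $z\notin T$, and $f\le\kappa(\cdot,z)$ on $T$, then $f(\theta)\le\kappa(\theta,z)$ for all $\theta\notin T\cup\{z\}$.*

*Proof.* Put $c'_y=c_y\kappa(\theta,y)>0$. In both parts we use $e^s-1\ge s$.

(a) Let $r_y=d(\theta,y)$, and choose $x\in T$ maximizing $c'_x\gamma(r_x)/r_x$. Using $d(x,y)\le r_x+r_y$ and (C.1),

$$\begin{aligned}f(x)-f(\theta)&=\sum_yc'_y\big(e^{\gamma_{\theta y}-\gamma_{xy}}-1\big)\\&\ge c'_x\gamma(r_x)-p\sum_{y\ne x}c'_y\frac{r_x}{r_y}\gamma(r_y)\\&\ge c'_x\gamma(r_x)\big(1-(k-1)p\big)>0.\end{aligned}$$

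(b) Choose $x\in T$ maximizing $c'_x\Gamma(x)/w(x)$. Then

$$\frac{\kappa(\theta,z)}{\kappa(x,z)}f(x)-f(\theta)=\sum_yc'_y\big(e^{-\Delta(x,y)}-1\big)\ge c'_x\Gamma(x)-\sum_{y\ne x}c'_y\Delta(x,y).$$

If $T=\{x\}$, the right side is positive by (C.2). Otherwise $k\ge3$, so $p\le\frac16$. By Lemma 2 and the choice of $x$, the right side is then at least

$$c'_x\Gamma(x)\Big(1-\frac{2p(k-2)}{1-4p}\Big)=c'_x\Gamma(x)\,\frac{1-2pk}{1-4p}\ge0.$$

Since $f(x)\le\kappa(x,z)$, it follows that $f(\theta)\le\kappa(\theta,z)$. ∎

### C.3. Proof of Theorem 3

We show by induction on $n\le k$ that, for every support $\mathcal S$ of cardinality $n$:

- the atoms of $\mathcal S$ are linearly independent;
- for $\theta\notin\mathcal S$, the entries of $\alpha_{\mathcal S}(\theta)$ are nonnegative and have sum less than $1$.

Lemma 1 then gives the theorem. The case $n=0$ is trivial.

Let $n\ge1$ and $z\in\mathcal S$. By induction, $\alpha^z=\alpha_{\mathcal S\setminus\{z\}}(z)$ is nonnegative with sum $s_z<1$. The vector

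$$\boldsymbol v_z=\boldsymbol a(z)-\sum_{y\in\mathcal S\setminus\{z\}}\alpha^z[y]\,\boldsymbol a(y)$$

is orthogonal to the atoms of $\mathcal S\setminus\{z\}$ and has norm at least $1-s_z>0$. So the atoms of $\mathcal S$ are independent, and the coefficients of $\boldsymbol v_z/\|\boldsymbol v_z\|^2$ form the row of $\mathbf G^{-1}$ indexed by $z$. In particular,

$$\alpha_{\mathcal S}(\theta)[z]=\frac{\kappa(\theta,z)-\sum_y\alpha^z[y]\,\kappa(\theta,y)}{\|\boldsymbol v_z\|^2},\qquad(\mathbf G^{-1}\mathbf 1)[z]=\frac{1-s_z}{\|\boldsymbol v_z\|^2}>0.$$

The first numerator vanishes for $\theta\in\mathcal S\setminus\{z\}$. Lemma 3(b), applied to $T=\{y:\alpha^z[y]>0\}$, shows that it is nonnegative for $\theta\notin\mathcal S$. If $T$ is empty, this is immediate. Hence

$$\|\alpha_{\mathcal S}(\theta)\|_1=\sum_{z\in\mathcal S}(\mathbf G^{-1}\mathbf 1)[z]\,\kappa(\theta,z).$$

As a function of $\theta$, the right side is a positive combination that equals $1$ on $\mathcal S$. By Lemma 3(a), it is less than $1$ off $\mathcal S$. ∎

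### C.4. Proof of Corollary 2

The composition of a completely monotone function with $t\mapsto t^r$, $0<r\le1$, is completely monotone [16, Th. 3.7]. Since $p\le q$, there is thus a probability measure $\nu$ with

$$\varphi(\|x\|_q^p)=\int e^{-u\|x\|_q^q}\,\nu(du).$$

For $q\le2$, each integrand is a product of characteristic functions of symmetric stable laws. The kernel is therefore continuous and positive definite, so it is induced by a continuous dictionary.

By Hölder's inequality, $\varphi$ is log-convex. Thus $h=-\log\varphi$ is concave and strictly increasing with $h(0)=0$, which gives $h(st)\le sh(t)$ for $s\ge1$. Let $q'=\min(1,q)$. Apply Theorem 3 to the metric $d(\theta,\theta')=\|\theta-\theta'\|_q^{q'}$ and the function $\gamma(r)=h(r^{p/q'})$, with exponent $p/q'\le1/(2k)$. ∎

### C.5. Proof of Proposition 1

Let $X_1,\dots,X_k$ be independent and uniform on the unit sphere of $\mathbb R^3\subseteq\mathbb R^D$. The distance between two of them has density $r/2$ on $[0,2]$, so its logarithm has mean $\log2-\frac12>\frac16$. Since $r^p\ge1+p\log r$ and $p(k-1)\ge6$,

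$$\mathbb E\Big[\frac1{k^2}\sum_{i,j}\|X_i-X_j\|_2^p\Big]>\Big(1-\frac1k\Big)\Big(1+\frac p6\Big)\ge1.$$

Hence there are distinct unit vectors $x_1,\dots,x_k$ with $B:=k^{-2}\sum_{i,j}\|x_i-x_j\|_2^p>1$.

Let $\mathbf G$ be the Gram matrix of the atoms $\boldsymbol a(\varepsilon x_i)$. For small $\varepsilon>0$,

$$k^{-2}\,\mathbf 1^{\mathsf T}\mathbf G\mathbf 1=1-\lambda B\varepsilon^p+O(\varepsilon^{2p})<e^{-\lambda\varepsilon^p}.$$

Let $\mathbf c$ minimize $\mathbf c^{\mathsf T}\mathbf G\mathbf c$ over probability vectors, and put $\boldsymbol y=\sum_ic_i\boldsymbol a(\varepsilon x_i)$. Whenever $c_i>0$, first-order optimality gives

$$0<\langle\boldsymbol a(\varepsilon x_i),\boldsymbol y\rangle=\mathbf c^{\mathsf T}\mathbf G\mathbf c<e^{-\lambda\varepsilon^p}=\langle\boldsymbol a(0),\boldsymbol y\rangle.$$

So the first iteration cannot select a point of the support of $\boldsymbol y$, which has at most $k$ elements. ∎

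## Appendix D. Details related to the examples

**Example 1.** The function $\xi^2+2+\cos\tau\xi$ is the symbol (3.1) with $b=1$, $\nu_+=0$ and $\nu_-=\delta_\tau+\frac12\delta_0$. Theorem 1 therefore applies. With $A=\xi^2+2$,

$$\frac{\cos\tau\xi}{A+\cos\tau\xi}\le\frac{\cos\tau\xi}A-\frac{\cos^2\tau\xi}{A(A+1)}.$$

By the Riemann–Lebesgue lemma, the integral of the right side tends to $-\frac12\int\frac{d\xi}{A(A+1)}<0$ as $\tau\to\infty$. Thus $\rho(\tau)<0$ for large $\tau$.

**The kernels (1.2) in dimension one.** As in Appendix C.4, $\varphi(|x|^q)=\int e^{-u|x|}\nu(du)$ for a probability measure $\nu$ on $(0,\infty)$. So (3.2) holds with $1/\Psi(\xi)=S(\xi^2)$, where

$$S(t)=\int\frac{2u}{u^2+t}\,\nu(du)$$

is a nonzero Stieltjes function. The reciprocal of such a function is a complete Bernstein function [16, Th. 7.3]. In particular,

$$\Psi(\xi)=c+b\xi^2+\int_{(0,\infty)}(1-e^{-v\xi^2})\,m(dv),$$

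with $b,c\ge0$ and a nonnegative measure $m$ such that $\int\min(1,v)\,m(dv)<\infty$. For a standard Gaussian variable $N$, we have $1-e^{-v\xi^2}=\mathbb E[1-\cos(\xi\sqrt{2v}\,|N|)]$. Hence $\Psi$ has the form (3.1) with $\nu_-=\frac c2\delta_0$. This last step is Bochner's subordination; see [11]. Theorem 1 therefore contains [7, Th. 3].

**Example 2.** Let $f=26\,\langle\boldsymbol a(\cdot),\boldsymbol y\rangle$. Up to errors smaller than $35\cdot2^{-100}$,

$$f(0,0)=136.5,\qquad f(1,0)=f(0,1)=135,\qquad f(1,1)=-120.25.$$

For $t=1/200$, the inequality $2^s\ge1+s\log2$ gives

$$\begin{aligned}f(t,0)&\ge25\,(4\cdot2^{-t}+1.5\cdot2^t)-2^{-1/2}-35\cdot2^{-99}\\&\ge137.5-62.5\,t\log2-0.71>136.57.\end{aligned}$$

The function $|f|$ is continuous and vanishes at infinity, so it attains its maximum. By the values above, no maximizer lies in $\{0,1\}^2$.
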